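\documentclass[twocolumn,showpacs,amsmath,amssymb]{revtex4}

\begin{document}

\title{Long-time laws for diffusion in a crowded environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of the Fanelli--McKane equations for
species which compete for vacancies. For any number of species, any diffusion
constants and any dimension, we prove that every weak solution starting from a
localized disturbance of a uniform state has a complete asymptotic expansion in
powers of $t^{-1/2}$ and $\ln t$. The disturbance may be arbitrarily large and
may contain fully packed regions. Explicit laws for the mean and the variance
follow. When two species with unequal diffusion constants spread into empty
space, the departure from the Fickian variance grows like $\sqrt{t}$ in one
dimension and like $\ln t$ in two, with the faster species ahead. The
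exponential law proposed for the first moment is correct to first order. In one
dimension it fails at second order, where we find the exact coefficient.
\end{abstract}

\pacs{05.60.Cd, 05.40.-a, 87.15.Vv}

\maketitle

When several species share a limited amount of space, the flux of each depends
on the densities of the others, and Fick's law need no longer hold. The
deviations are usually reported as the exponent of a power-law fit to the
mean-square displacement~\cite{HF}. Fanelli and McKane~\cite{FM} instead derived
them from a microscopic rule. For two species with equal diffusion constants and
mirror-image profiles in $d$ dimensions, they found that the first moment behaves
as $c\exp(-A_d/t^{d/2})$, so that the variance differs from its Fickian value by
a bounded amount. Their argument assumed a scaling form suggested by simulations.
For unequal diffusion constants they had only simulations. In these, both
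variances stayed below the Fickian prediction, and the exponential law appeared
to hold with an undetermined $A_1$.

To our knowledge, later work has left these long-time laws unproved, and has not
found them for unequal diffusion constants. The same equations arise from
mean-field exclusion processes~\cite{SLH}, and sub- and superdiffusive transients
have been found numerically for an infinitely dilute tracer~\cite{GFMP}. Rigorous
results include the existence of weak solutions and their relaxation to a uniform
state in a bounded container~\cite{BDPS,ZJ,CJLL,GJ}, a setting in which the
variance saturates. In this Letter we obtain the long-time behavior in unbounded
space to all orders, with no assumption of symmetry, smallness, smoothness or
equal diffusion constants. The expansion is Eq.~(\ref{expansion}), and the laws
for the mean and variance are Eqs.~(\ref{mean}) and (\ref{variance}). They confirm
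the constant $A_d$ of Ref.~\cite{FM}, but change two of its conclusions. We use
two established methods: partial regularity theory~\cite{GS}, in the entropy form
of Braukhoff, Raithel and Zamponi~\cite{BRZ}, and expansion in scaling
variables~\cite{GW} (see also Ref.~\cite{IK}). The first has to be extended here,
since the equations degenerate where there are no vacancies.

In the microscopic model each patch of space holds at most $N$ particles, and a
particle hops to a neighboring patch at a rate proportional to the number of
vacancies there. For $N\to\infty$ and small patches, the volume fractions
$u=(u_1,\ldots,u_n)$ of $n$ species obey~\cite{FM}
\begin{equation}
\partial_t u_i=\nabla\cdot J_i,\qquad J_i=D_i\,(v\nabla u_i-u_i\nabla v),
\label{pde}
\end{equation}
where $D_i>0$ and $v=v(u)=1-\sum_j u_j$. We study these equations on
$\mathbb{R}^d$, $d\ge1$, with $u$ in the simplex
$\mathcal{D}=\{u_i\ge0,\ v\ge0\}$. Fix a uniform background
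$\bar u\in\mathcal{D}$ with $\bar v=v(\bar u)>0$, and put $z=u-\bar u$. The case
treated in Ref.~\cite{FM} is $n=2$, $\bar u=0$. We assume only that the initial
state $u^0$ is measurable, takes values in $\mathcal{D}$, and is localized, in the
sense that
\begin{equation}
I_m(t)\equiv\int(1+x^2)^m\,|z(x,t)|^2\,dx
\end{equation}
is finite at $t=0$ for all $m$.

We use the standard notion of weak solution~\cite{BDPS,ZJ}. With $s=\sqrt v$, the
quantity $\Gamma^2=|\nabla s|^2+|\nabla(su)|^2$ must be integrable on bounded
subsets of $\mathbb{R}^d\times[0,\infty)$. The equation and the initial condition
must hold in the sense of distributions, with
\begin{equation}
J_i=D_i\,[\,s\nabla(su_i)-3su_i\nabla s\,].
\label{flux}
\end{equation}
Thus $|J|\le Cs\Gamma$. Here and below $C$ denotes a positive constant which may
change from line to line. We will also need the diffusion matrix
\begin{equation}
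\Lambda_{ij}(u)=D_i\,(v\delta_{ij}+u_i),
\end{equation}
and we write $\Lambda$ for $\Lambda(\bar u)$. If all $u_i>0$, then $\Lambda(u)$ is
similar to the symmetric matrix with entries
$vD_i\delta_{ij}+(D_iu_iD_ju_j)^{1/2}$. By continuity, its eigenvalues are real and
at least $vD_{\min}$ throughout $\mathcal{D}$.

The analysis has three steps: an entropy inequality, a first decay estimate, and
the expansion itself. We begin with the chain rule, which needs proof because
$\nabla u$ is not known to be square integrable. Where $v>0$, define $\nabla u$ by
$s\nabla u=\nabla(su)-u\nabla s$, so that Eq.~(\ref{flux}) agrees with
Eq.~(\ref{pde}). Where $v=0$, $\Gamma$ vanishes almost everywhere. We claim that
for $F\in C^2(\mathcal{D})$
\begin{equation}
\partial_tF(u)=\nabla\cdot[F'(u)J]-F''(u)\nabla u\cdot J,
\label{chain}
\end{equation}
with initial value $F(u^0)$, the last term being zero where $v=0$.

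The proof is a commutator argument in the manner of Ref.~\cite{DL}. Let a
superscript $\delta$ denote spatial convolution with a mollifier $\eta_\delta$, and
let $\Gamma_\delta(x)$ be the root-mean-square (rms) of $\Gamma$ on the ball
$B_\delta(x)$. Equation~(\ref{chain}) holds with $u^\delta,J^\delta$ in place of
$u,J$, and only the limit of its last term is in question. We have the identity
$s^\delta\nabla u^\delta=\nabla(su)^\delta-u\nabla s^\delta-R_\delta$, where
\[
R_\delta=\int\nabla\eta_\delta(x-x')[s(x')-s^\delta(x)][u(x')-u(x)]\,dx'.
\]
By Poincar\'e's inequality, $|R_\delta|$ is at most $C\Gamma_\delta$ times the rms
of $u-u(x)$ on $B_\delta(x)$. Hence $s^\delta|\nabla u^\delta|\le C\Gamma_\delta$,
and $\nabla u^\delta\to\nabla u$ almost everywhere on $\{v>0\}$. The same inequality
gives $(v^\delta)^{1/2}\le s^\delta+C\delta\Gamma_\delta$. Also
$|\nabla u^\delta|\le C/\delta$ and $|J^\delta|\le C(v^\delta)^{1/2}\Gamma_\delta$.
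Therefore $|\nabla u^\delta||J^\delta|\le C\Gamma_\delta^2$. Since
$\Gamma_\delta^2\to\Gamma^2$ almost everywhere and locally in $L^1$, dominated
convergence gives Eq.~(\ref{chain}).

We apply this to the entropy
\begin{equation}
h(u)=\sum_i(u_i+\epsilon)\ln(u_i+\epsilon)+v\ln v,
\end{equation}
with $\epsilon=D_{\min}/(2\sum_iD_i)$. Regularizing the entropy where a species is
absent is an idea taken from Ref.~\cite{BRZ}. To justify Eq.~(\ref{chain}) for $h$,
replace $v\ln v$ by $(v+\nu)\ln(v+\nu)$ and let $\nu\to0$. The flux and the last
term are dominated by $C\Gamma$ and $C\Gamma^2$ respectively. Now put
$b_i=u_i+\epsilon$ and $q_i=v\nabla u_i-b_i\nabla v$. Then
$\sum_iq_i=-(1+n\epsilon)\nabla v$ and $\sum_ib_i\le1+n\epsilon$, so the
Cauchy--Schwarz inequality gives $|\nabla v|^2\le\sum_i|q_i|^2/b_i$. It follows that
\begin{eqnarray}
h''\nabla u\cdot J&=&\sum_i\frac{D_i\,q_i\cdot(q_i+\epsilon\nabla v)}{vb_i}
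\nonumber\\
&\ge&\sum_i\frac{D_i(|q_i|^2-\epsilon^2|\nabla v|^2)}{2vb_i}
\ge\frac{D_{\min}}{4v}\sum_i\frac{|q_i|^2}{b_i}\nonumber\\
&\ge&C^{-1}\Big(v|\nabla u|^2+\frac{|\nabla v|^2}{v}\Big)\ge C^{-1}\Gamma^2 .
\label{dissipation}
\end{eqnarray}

For a constant $a\in\mathcal{D}$ with $v(a)\ge\bar v/2$, let
$H_a=h(u)-h(a)-h'(a)(u-a)$. This lies between two positive multiples of $|u-a|^2$.
Moreover $s|h'(u)-h'(a)|\le C|u-a|$. Indeed $h'$ is Lipschitz for $v\ge\bar v/4$,
while for smaller $v$ the distance $|u-a|$ is bounded below and $s\ln v$ is bounded.
The flux of $H_a$ is therefore at most $C|u-a|\Gamma$. Testing Eq.~(\ref{chain})
with the square of a cutoff function $\chi$ and using Young's inequality, we obtain
\begin{eqnarray}
&&\Big[\int H_a\chi^2dx\Big]_{t_1}^{t_2}
+C^{-1}\int_{t_1}^{t_2}\!\!\int\Gamma^2\chi^2\,dx\,dt\nonumber\\
&&\quad\le C\int_{t_1}^{t_2}\!\!\int|u-a|^2
\big(|\nabla\chi|^2+|\chi\partial_t\chi|\big)\,dx\,dt
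\label{local}
\end{eqnarray}
for almost all $t_1<t_2$, and also for $t_1=0$.

This inequality shows in passing that weak solutions on $\mathbb{R}^d$ exist.
Theorem~1 of Ref.~\cite{ZJ} provides one in any ball, over any finite time, with
no-flux boundary conditions and measurable data in the interior of $\mathcal{D}$.
Let the radius and the time tend to infinity, and the data to $u^0$. By
Eq.~(\ref{local}), $\Gamma$ and $J$ stay locally bounded in $L^2$. For fixed
$\delta$ the functions $u^\delta$ are then locally compact, by the Arzel\`a--Ascoli
theorem. In addition, $v-v^\delta$ and $s(u-u^\delta)$ are uniformly $O(\delta)$ in
local $L^2$ norms. So $s$ and $su$ converge strongly along a subsequence, which is
enough to pass to the limit in Eq.~(\ref{flux}). We will not need uniqueness.

Next take $a=\bar u$ and $\chi=(1+x^2)^{m/2}\exp(-\nu\sqrt{1+x^2})$ in
Eq.~(\ref{local}), which is allowed because $u$ is bounded. Gronwall's lemma and the
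limit $\nu\to0$ give $I_m(t)\le CI_m(0)+Cm^2\int_0^tI_{m-1}\,dt'$. By induction,
\begin{equation}
I_m(t)\le C_m(1+t)^m,\qquad m=0,1,2,\ldots
\label{weighted}
\end{equation}
The same argument bounds the weighted integrals of $\Gamma^2$. Thus $z$ and $J$ are
integrable against polynomials, and the excess masses $M_i=\int z_i\,dx$ are
conserved.

The second step converts Eq.~(\ref{weighted}) into pointwise bounds. Let $Q_r$ be
the cylinder $B_r\times(-r^2,0]$, or a translate of it. Let $a_r$ be the mean of $u$
on $Q_r$ and $\omega(r)$ the rms of $u-a_r$ there. We claim that there are
$\theta\in(0,1/4]$ and $\omega_0>0$ such that
\begin{equation}
v(a_1)\ge\bar v/2,\ \ \omega(1)\le\omega_0\ \ \Longrightarrow\ \
\omega(\theta)\le\tfrac12\,\omega(1).
\label{excess}
\end{equation}
If no $\omega_0$ worked for the $\theta$ chosen below, there would be a sequence of
counterexamples with $\omega\equiv\omega(1)\to0$ and $a\equiv a_1$ convergent.
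Omitting the index of the sequence, put $y=(u-a)/\omega$, $\zeta=\sum_iy_i$ and
$W=vy$. Then
\begin{equation}
\partial_ty_i=D_i\nabla\cdot[\nabla W_i+(2u_i-a_i)\nabla\zeta].
\label{blowup}
\end{equation}
On $Q_{1/2}$, Eq.~(\ref{local}) bounds $y$ in $L^\infty_tL^2_x$ and $\Gamma/\omega$
in $L^2$. Hence $\zeta$ and $W$ are bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, and
so in $L^{2+4/d}$. At each point either $v\ge\bar v/4$ or
$\omega|\zeta|\ge\bar v/4$. Thus $|y|\le C(|\zeta|+|W|)$, and $y$ is bounded in
$L^{2+4/d}$ too. The difference $v(a)y-W=\omega\zeta y$ is bounded in that space and
tends to zero in $L^1$, and therefore in $L^2$. So $y$ is bounded in $L^2_tH^1_x$ up
to a vanishing error in $L^2$, while Eq.~(\ref{blowup}) bounds $\partial_ty$ in
$L^2_tH^{-1}_x$. Mollifying as above, we find a subsequence converging in
$L^2(Q_{1/3})$.

Since $u-a\to0$ in $L^2$, the limit solves $\partial_ty=\Lambda(a)\nabla^2y$. In a
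unitary basis which makes $\Lambda(a)$ triangular, this is a chain of heat equations
with diffusion constants at least $\bar vD_{\min}/2$. Their interior estimates bound
the rms oscillation of $y$ on $Q_\theta$ by $C_0\theta$, with $C_0\ge1$ independent
of $a$ and of the sequence. The choice $\theta=1/(4C_0)$ gives a contradiction, and
proves Eq.~(\ref{excess}).

Suppose now that the rms of $z$ on $Q_2$ is sufficiently small. The equations are
invariant under parabolic rescaling, so Eq.~(\ref{excess}) can be iterated about
each point of $Q_1$. The hypothesis on the mean persists, because
$|a_{\theta r}-a_r|\le C\omega(r)$ and these increments have a small geometric sum.
By Campanato's criterion~\cite{GS}, $z$ is H\"older continuous and uniformly small on
$Q_1$. There $v\ge\bar v/2$, and $z$ is an $H^1$ solution of
$\partial_tz=\nabla\cdot[\Lambda(u)\nabla z]$. By Eq.~(\ref{dissipation}), the change
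of unknown $z\to h''(\bar u)^{1/2}z$ makes the coefficient matrix uniformly positive
definite.

We can now use the interior Schauder estimate~\cite{Schlag}. For a system
$\partial_tz=\nabla\cdot(\mathsf{a}\nabla z+\mathsf{f})$, with $\mathsf{a}$ positive
definite and H\"older continuous, this bounds the H\"older norm of $\nabla z$ on a
smaller cylinder by the $L^2$ norm of $z$ and the H\"older norm of $\mathsf{f}$.
Applying it to $z$ and to its successive derivatives shows that $z$ is smooth, with
$|\nabla^kz|\le C_k\|z\|_{L^2(Q_2)}$ on $Q_{1/2}$. On the cylinder of radius
$\sqrt t/2$ ending at $(x,t)$, Eq.~(\ref{weighted}) bounds the rms of $z$ by
$C_mt^{-d/4}(1+x^2/t)^{-m}$ for every $m$. This is uniformly small once $t$ exceeds
some $T$. Rescaling, we conclude that for $t\ge T$ and all $k,m$
\begin{equation}
|\nabla^kz(x,t)|\le C_{km}\,t^{-d/4-k/2}(1+x^2/t)^{-m}.
\label{decay}
\end{equation}

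For the third step, let $w=\sum_jz_j$ and write Eq.~(\ref{pde}) as
$\partial_tz=\Lambda\nabla^2z+\mathcal{N}(z,z)$, where
\begin{equation}
\mathcal{N}_i(z,\tilde z)=D_i\nabla\cdot(z_i\nabla\tilde w-\tilde w\nabla z_i).
\end{equation}
In the variables $\xi=x/\sqrt t$, $\tau=\ln t$ and $U=t^{d/2}z$, this becomes
\begin{equation}
\partial_\tau U=\mathcal{L}U+f,\qquad f=e^{-d\tau/2}\mathcal{N}(U,U),
\label{scaled}
\end{equation}
with $\mathcal{L}=\Lambda\nabla^2+\frac12\xi\cdot\nabla+\frac d2$. For functions of
$\xi$, the symbol $O(\cdot)$ will refer to every seminorm of the Schwartz space
$\mathcal{S}$. Equation~(\ref{decay}) then says that $U=O(e^{d\tau/4})$.

In Fourier space, $e^{\tau\mathcal{L}}$ sends $\hat\Phi(p)$ to
$\exp[-(1-e^{-\tau})p^2\Lambda]\,\hat\Phi(e^{-\tau/2}p)$. Let $\Pi_k\Phi$ be the
function whose transform is $e^{-p^2\Lambda}$ times the terms of degree $k$ in the
Taylor series of $e^{p^2\Lambda}\hat\Phi(p)$. These projections commute with
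$\mathcal{L}$, and for each $m$
\begin{equation}
e^{\tau\mathcal{L}}=\sum_{k<m}e^{-k\tau/2}\Pi_k+\mathcal{R}_m(\tau),\qquad
\mathcal{R}_m=O(e^{-m\tau/2}),
\label{semigroup}
\end{equation}
uniformly on bounded subsets of $\mathcal{S}$. To see this, note that the transform
of $\Phi-\sum_{k<m}\Pi_k\Phi$ vanishes to order $m$ at $p=0$. At the argument
$e^{-\tau/2}p$, it and its $p$-derivatives are at most
$Ce^{-m\tau/2}(1+|p|)^m$, and for $\tau\ge1$ the Gaussian factor supplies the decay
in $p$. For $\tau\le1$ the operator is plainly bounded on $\mathcal{S}$.

We have $f=O(1)$, and $\Pi_0f=0$ because $f$ is a divergence. Duhamel's formula and
Eq.~(\ref{semigroup}) with $m=1$ therefore improve our bound to $U=O(1)$.

To continue, let $\mu>0$ be a noninteger. Say that a function is \emph{expanded to
order $\mu$} if, up to $O(e^{-\mu\tau/2})$, it is a finite sum of terms
$e^{-k\tau/2}\tau^l\Phi$ with integers $0\le k<\mu$, $l\ge0$ and
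$\Phi\in\mathcal{S}$. If $f$ is expanded to order $\mu$, then so is $U$. Indeed, take
$m=\lceil\mu\rceil$. For $k<m$ the component $\Pi_kU$ obeys
$(\partial_\tau+k/2)\Pi_kU=\Pi_kf$, and direct integration gives an expansion. The
power of $\tau$ rises, by one, only for terms of $f$ with this same $k$. In the
remaining component, each term of $f$ contributes
\[
e^{-k\tau/2}\int_0^{\tau-\ln T}e^{k\tau'/2}(\tau-\tau')^l\,
\mathcal{R}_m(\tau')\Phi\,d\tau' .
\]
Extending the integral to infinity gives terms of the required form, with an error
$O(e^{-\mu\tau/2})$. The remainder of $f$ and the value of $U$ at time $T$ contribute
errors of the same size.

Conversely, if $U=O(1)$ is expanded to order $\mu$, then $f$ is expanded to order
$\mu+d$, by Eq.~(\ref{scaled}). Since $f=O(e^{-d\tau/2})$, we can start at
$\mu=d-1/2$ and repeat indefinitely. Each step raises $k$ by at least $d$ and adds at
most one power of $\tau$. We have proved that \emph{every weak solution with
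localized initial data is smooth for $t\ge T$, and has the asymptotic expansion}
\begin{equation}
z\sim\sum_{k=0}^\infty z^{(k)},\quad
z^{(k)}=\sum_{0\le l\le k/d}\frac{(\ln t)^l}{t^{(d+k)/2}}\,
\Phi_{kl}\Big(\frac{x}{\sqrt t}\Big),
\label{expansion}
\end{equation}
\emph{which holds to all orders in $\mathcal{S}$, as a function of $x/\sqrt t$.} In
particular, it may be differentiated and integrated against polynomials term by term.

The terms are found by matching orders:
\begin{equation}
(\partial_t-\Lambda\nabla^2)z^{(k)}=\sum_{k'+k''=k-d}
\mathcal{N}(z^{(k')},z^{(k'')}).
\label{hierarchy}
\end{equation}
By Eq.~(\ref{semigroup}), this fixes $z^{(k)}$ up to an element of the range of
$\Pi_k$. That range consists of $k$th derivatives of the heat kernel and has parity
$(-1)^k$. If the source contains no logarithm, the coefficient of $\ln t$ in
$z^{(k)}$ is $\Pi_k$ of the source. Let $G_\theta$ be the kernel with transform
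$e^{-\theta p^2}$, where $\theta$ may be a matrix. Let $M$ be the column of masses,
and $P$ the column of the vectors $P_j=\lim_{t\to\infty}\int xz_j\,dx$. Then
\begin{equation}
z^{(0)}=G_{\Lambda t}M,\qquad z^{(1)}=-\nabla G_{\Lambda t}\cdot P+e.
\label{first}
\end{equation}
Here $e=0$ for $d\ge2$. For $d=1$ the source $\mathcal{N}(z^{(0)},z^{(0)})$ is even,
so $e$ is even and contains no logarithm. Consequently, in every dimension, any
logarithmic term in $z^{(2)}$ is even.

We can now find the moments of any species $i$ which is absent from the background,
so that $\bar u_i=0$ and $M_i>0$. Its mean position is $X_i=M_i^{-1}\int xu_i\,dx$,
with limit $X_i^\infty=P_i/M_i$. Its variance is
$V_i=M_i^{-1}\int x^2u_i\,dx-X_i^2$. With $\lambda_i=D_i\bar v$, integration by parts
gives
\begin{eqnarray}
M_i\dot X_i&=&-2D_i\int u_i\nabla w\,dx,\label{exact1}\\
\frac{d}{dt}\int x^2u_i\,dx&=&2d\lambda_iM_i-2D_i\mathcal{I}_i,\label{exact2}
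\end{eqnarray}
where $\mathcal{I}_i=\int x\cdot(u_i\nabla w-w\nabla u_i)\,dx$. Up to logarithms, the
pair $z^{(k)},z^{(k')}$ contributes at order $t^{-(d+1+k+k')/2}$ to
Eq.~(\ref{exact1}), and at order $t^{-(d+k+k')/2}$ to $\mathcal{I}_i$. Only factors of
opposite parity contribute to the former, and only factors of equal parity to the
latter.

The $i$th row of $G_{\Lambda t}$ has the single nonzero entry $G_{\lambda_it}$. Put
$S_i=\lambda_i+\Lambda$ and $\mathbf{1}=(1,\ldots,1)$. The integral of
$e^{-p^2S_it}/(2\pi)^d$ is $(4\pi S_it)^{-d/2}$, and inserting $p_\alpha p_\beta$
multiplies it by $\delta_{\alpha\beta}(2S_it)^{-1}$. This holds whether or not $S_i$
is diagonalizable, since its eigenvalues are positive. Parseval's formula applied to
Eq.~(\ref{first}) gives the leading term
\[
\int u_i\nabla w\,dx\simeq
\mathbf{1}\,(2S_it)^{-1}(4\pi S_it)^{-d/2}(M_iP-MP_i).
\]
The next term carries no logarithm, by parity. Integrating Eq.~(\ref{exact1}) from
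$t$ to infinity, we obtain
\begin{eqnarray}
X_i&=&X_i^\infty-\frac{2D_i}{d}\,\mathbf{1}\,S_i^{-1}(4\pi S_it)^{-d/2}
(MX_i^\infty-P)\nonumber\\
&&{}+O(t^{-(d+1)/2}).
\label{mean}
\end{eqnarray}

For the variance we write
$\mathcal{I}_i=-\int w\,(d\,u_i+2x\cdot\nabla u_i)\,dx$ and use
$x\cdot\nabla G_\theta=-dG_\theta-2\theta\nabla^2G_\theta$. The leading term is then
$-2D_i\mathcal{I}_i/M_i\simeq K_it^{-d/2}$, where
\begin{equation}
K_i=2dD_i\,\mathbf{1}\,(\lambda_i-\Lambda)S_i^{-1}(4\pi S_i)^{-d/2}M .
\label{K}
\end{equation}
For $d\ge2$ the terms with $k+k'=1$ vanish by parity. For $d=1$ those containing $e$
add a term $L_i/t$. The terms with $k+k'=2$ can carry a logarithm only if $d\le2$.
Thus, for some constant $C_i$, the excess
$\delta V_i=V_i-2d\lambda_it-C_i$ over the Fickian variance is
\begin{equation}
\delta V_i=\begin{cases}
2K_i\sqrt t+L_i\ln t+O(t^{-1/2}\ln t),&d=1,\\
K_i\ln t+O(t^{-1}\ln t),&d=2,\\
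-\dfrac{2K_i}{d-2}\,t^{1-d/2}+O(t^{-d/2}),&d\ge3.
\end{cases}
\label{variance}
\end{equation}
The coefficients $K_i$ and $L_i$ depend on the initial state only through the masses.

We now specialize to the setting of Ref.~\cite{FM}, two species in an empty
background, but keep $D_1,D_2$ and the masses arbitrary. Put $S=D_1+D_2$ and
$r_i=D_i/S$, and let $Y=X_1-X_2$ be the separation of the centers.
Equations~(\ref{mean}) and (\ref{K}) give
$Y=Y_\infty(1-A_dt^{-d/2})+O(t^{-(d+1)/2})$, with
\begin{equation}
A_d=\frac{2(r_1M_2+r_2M_1)}{d\,(4\pi S)^{d/2}},\quad
K_1=\frac{2dD_1M_2(r_1-r_2)}{(4\pi S)^{d/2}}.
\label{two}
\end{equation}
Exchanging the labels gives $K_2$. For $D_1=D_2=1$ and $M_1=M_2$, this $A_d$ is the
constant found in Ref.~\cite{FM}. The moment studied there,
$(M_1X_1-M_2X_2)/\sqrt2$, is proportional to $Y$ in the symmetric case. In general it
is an affine function of $Y$, because the identity $\sum_iJ_i/D_i=\nabla w$ implies
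that $\sum_iM_iX_i/D_i$ is conserved.

The sign of $K_1$ is that of $D_1-D_2$. In one and two dimensions, therefore, the
variance of the faster species eventually exceeds the Fickian value by an unbounded
amount, and that of the slower species falls behind by an unbounded amount. The lag
of both species in the simulations of Ref.~\cite{FM} can only be a transient.

In one dimension the next order can also be found in closed form. Put
$\gamma=(4\pi S)^{-1/2}$ and $D_*=D_1D_2/S$, and let primes denote $x$-derivatives.
Choose the origin so that $X_1^\infty=r_1Y_\infty$ and $X_2^\infty=-r_2Y_\infty$. The
source for species 1 is $D_1(u_1u_2'-u_2u_1')'$. We need its leading term and the odd
part of the next one. Both follow on inserting the shifted Gaussians
$M_iG_{D_it}(x-X_i^\infty)$ and expanding to first order in $Y_\infty$:
\[
u_1u_2'-u_2u_1'\to\frac{\gamma M_1M_2}{\sqrt t}
\Big[(r_1-r_2)G'_{D_*t}-\frac{Y_\infty}{St}G_{D_*t}\Big].
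\]
The even part $e$ of $z^{(1)}$ and the odd part $o$ of $z^{(2)}$ have no free
constants. Their first components are
\begin{eqnarray}
e_1&=&\gamma D_1M_1M_2(r_1-r_2)\int_0^t t'^{-1/2}\,G''_{D_1(t-r_1t')}\,dt',
\nonumber\\
o_1&=&-\gamma r_1M_1M_2Y_\infty\ {\rm f.p.}\!\int_0^t t'^{-3/2}\,
G'_{D_1(t-r_1t')}\,dt' .
\label{corrections}
\end{eqnarray}
The finite part ${\rm f.p.}\int_0^tt'^{-3/2}F(t')\,dt'$ stands for
$\int_0^tt'^{-3/2}[F(t')-F(0)]\,dt'-2F(0)/\sqrt t$. These expressions have the
required scaling and parity. Differentiating them, with $D_1(1-r_1)=D_*$, shows that
they solve Eq.~(\ref{hierarchy}).

To evaluate the moments we use
$\int G'_\alpha G'_\beta\,dx=-G''_{\alpha+\beta}(0)$ and
$\int G''_\alpha G''_\beta\,dx=G''''_{\alpha+\beta}(0)$. Writing $r=r_1$, the relevant
sum of widths is $D_1(t-rt')+D_2t=S(t-r^2t')$. The time integrals then reduce to
\begin{eqnarray*}
j_1&=&\int_0^1\frac{dy}{y^{1/2}(1-r^2y)^{3/2}}=\frac{2}{\sqrt{1-r^2}},\\
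j_2&=&\int_0^1\frac{dy}{y^{1/2}(1-r^2y)^{5/2}}
=\frac{2(3-2r^2)}{3(1-r^2)^{3/2}},\\
j_3&=&{\rm f.p.}\!\int_0^1\frac{dy}{y^{3/2}(1-r^2y)^{3/2}}
=\frac{2(2r^2-1)}{\sqrt{1-r^2}} .
\end{eqnarray*}

Equation~(\ref{exact1}) gives $\dot Y=-2(D_1/M_1+D_2/M_2)\int u_1u_2'\,dx$. At order
$t^{-2}$, $o_1$ pairs with $M_2G_{D_2t}$ and $e_1$ pairs with the dipole
$r_2Y_\infty M_2G'_{D_2t}$. Together they contribute
$\gamma^2M_1M_2^2Y_\infty b(r_1)/(St^2)$ to the integral, where
\begin{eqnarray}
b(r)&=&-\tfrac12rj_3+\tfrac34r(1-r)(2r-1)j_2\nonumber\\
&=&\frac{r(8r-1-2r^2-8r^3)}{2(1+r)^{3/2}(1-r)^{1/2}} .
\end{eqnarray}
The contribution of $o_2$ and $e_2$ follows by exchanging labels, which reverses the
signs of both the integral and $Y_\infty$. Integrating in time, we find
\begin{eqnarray}
Y&=&Y_\infty\Big(1-\frac{A_1}{\sqrt t}+\frac Bt\Big)+O(t^{-3/2}\ln t),
\nonumber\\
B&=&\gamma A_1\,[M_2\,b(r_1)+M_1\,b(r_2)].
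\label{second}
\end{eqnarray}

For $D_1=D_2$ we have $b(1/2)=1/(2\sqrt3)$ and $A_1=\gamma(M_1+M_2)$, so that
\begin{equation}
B=\frac{A_1^2}{2\sqrt3}.
\end{equation}
The law $c\exp(-A_1/\sqrt t)$ would require $B=A_1^2/2$. It therefore fails at order
$1/t$ whenever $Y_\infty\ne0$. The discrepancy comes from $o$, which changes the shape
of the odd part of the profile as well as its amplitude.

The case $Y_\infty\ne0$ does occur. Take smooth, distinct mirror-image profiles with
$u_1\ge u_2$ and $w'\le0$ for $x>0$, and $w<1$. For $D_1=D_2$, $w$ obeys the heat
equation, and the odd function $u_1-u_2$ obeys a linear parabolic equation. The
maximum principle preserves both signs on $x>0$. Equation~(\ref{exact1}) then gives
$\dot Y\ge0$, so $Y_\infty\ge Y(0)>0$.

The coefficient of the logarithm in Eq.~(\ref{variance}) is found in the same way.
We have $G''_\alpha=\partial_\alpha G_\alpha$ and
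\[
\partial_\alpha\!\int x\,(G_\alpha G'_\beta-G_\beta G'_\alpha)\,dx
=\frac{(\alpha+\beta)-6\beta}{2\sqrt{4\pi}\,(\alpha+\beta)^{5/2}} .
\]
So $e_1$ contributes $-\gamma^2M_1M_2^2(r_1-r_2)g(r_1)/t$ to $\mathcal{I}_1$, where
\begin{equation}
g(r)=\frac r2\,[6(1-r)j_2-j_1]=\frac{r(4r+5)(1-r)^{1/2}}{(1+r)^{3/2}} .
\end{equation}
Adding the contribution of $e_2$ and using Eq.~(\ref{exact2}) gives
\begin{equation}
L_1=\frac{r_1(r_1-r_2)M_2}{2\pi}\,[M_2\,g(r_1)+M_1\,g(r_2)].
\label{L}
\end{equation}
Since $g>0$, the logarithm is present exactly when $D_1\ne D_2$. Every divergent term
of the variance is now explicit.

The general result also covers particles released into a medium which is crowded
everywhere. Take $\bar u=(0,1-\bar v)$, so that species 2 forms the medium. Then
$\Lambda$ is triangular with eigenvalues $\lambda_1$ and $D_2$, and Eq.~(\ref{K})
becomes
\begin{equation}
K_1=2dD_1\,\frac{(\lambda_1-D_2)M_2-D_2(1-\bar v)M_1}
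{(\lambda_1+D_2)\,[4\pi(\lambda_1+D_2)]^{d/2}} .
\label{bath}
\end{equation}
If the particles are simply added to the medium, then $M_2=0$ and $K_1<0$, even for
$D_1=D_2$. If they replace particles of the medium, then $M_2=-M_1$ and the numerator
is $\bar v(D_2-D_1)M_1$. A faster species is then held back, which is the opposite of
its behavior in empty space.

These results concern the macroscopic equations, and do not address corrections at
finite $N$. The constants $X_i^\infty$ and $C_i$ depend on the whole initial profile,
as did the fitted constant $c$ of Ref.~\cite{FM}. The growing corrections to the
variance, on the other hand, are fixed by the masses, the diffusion constants and the
background, and can be compared with data without fitting. They also sharpen the
warning of Ref.~\cite{FM} about power-law fits. In one dimension
Eq.~(\ref{exact2}) gives the local exponent
$d\ln V_i/d\ln t=1-K_i/(2\lambda_i\sqrt t)+O(t^{-1}\ln t)$. A species which is ahead of
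Fickian diffusion would thus be classed as subdiffusive at late times, and one which is
behind as superdiffusive, although both have a finite, nonzero diffusion constant.

\begin{thebibliography}{99}

\bibitem{HF} F. H\"ofling and T. Franosch, Rep. Prog. Phys. \textbf{76}, 046602
(2013).

\bibitem{FM} D. Fanelli and A. J. McKane, Phys. Rev. E \textbf{82}, 021113 (2010);
arXiv:1003.3760.

\bibitem{SLH} M. J. Simpson, K. A. Landman, and B. D. Hughes, Physica A \textbf{388},
399 (2009).

\bibitem{GFMP} M. Galanti, D. Fanelli, A. Maritan, and F. Piazza, \emph{Diffusion of
tagged particles in a crowded medium}, arXiv:1404.0303.

\bibitem{BDPS} M. Burger, M. Di Francesco, J.-F. Pietschmann, and B. Schlake, SIAM J.
Math. Anal. \textbf{42}, 2842 (2010).

\bibitem{ZJ} N. Zamponi and A. J\"ungel, Ann. Inst. H. Poincar\'e C \textbf{34}, 1
(2017); arXiv:1502.05617. Their Theorem~1 is used with $q(s)=s$ and $p_i=D_i$.

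\bibitem{CJLL} X. Chen, A. J\"ungel, X. Lin, and L. Liu, \emph{Large-time asymptotics
for degenerate cross-diffusion population models with volume filling},
arXiv:2306.17425.

\bibitem{GJ} N. Geltner and A. J\"ungel, \emph{Large-time asymptotics for general
cross-diffusion systems and novel convex Sobolev inequalities}, arXiv:2609.27477.

\bibitem{GS} M. Giaquinta and M. Struwe, Math. Z. \textbf{179}, 437 (1982).

\bibitem{BRZ} M. Braukhoff, C. Raithel, and N. Zamponi, \emph{Partial H\"older
regularity for solutions of a class of cross-diffusion systems with entropy
structure}, arXiv:2204.06080.

\bibitem{GW} Th. Gallay and C. E. Wayne, Arch. Ration. Mech. Anal. \textbf{163}, 209
(2002).

\bibitem{IK} K. Ishige and T. Kawakami, \emph{Asymptotic expansions of the solutions
of the Cauchy problem for nonlinear parabolic equations}, arXiv:1202.1037.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Invent. Math. \textbf{98}, 511 (1989).

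\bibitem{Schlag} W. Schlag, Commun. Partial Differ. Equ. \textbf{21}, 1141 (1996).

\end{thebibliography}

\end{document}
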